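\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\def\R{\mathbf{R}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\KC{\mathcal{K}}
\def\al{\alpha}
\def\be{\beta}
\def\pa{\partial}
\def\ep{\epsilon}
\def\de{\delta}
\def\ka{\varkappa}
\def\la{\lambda}
\def\La{\Lambda}
\def\Ga{\Gamma}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}
\title{The exact blow-up threshold for McKean--Vlasov default contagion with logarithmic feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nadtochiy and Shkolnikov modelled a large banking system by a Brownian motion with drift that is absorbed at the origin and shifted by $\al$ times the logarithm of its own survival probability. They conjectured that there is no blow-up for small $\al$. Bayraktar, Guo, Tang and Zhang proved this for large positive drift and asked for which initial laws blow-up is absent. We prove the conjecture for every drift, and give a necessary and sufficient condition in closed form for initial laws with a log-concave tail, point masses included. For arbitrary light-tailed initial laws we show that only three kinds of long time behaviour are possible, and we find the survival probability up to constant factors.
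\end{abstract}

{\bf Key words:} McKean--Vlasov equation, hitting times, systemic risk, blow-up, physical solution, log-concavity, hazard rate order, logarithmic correction.

\section{Main results}

Throughout, $B$ is a standard Brownian motion in $\R$, $\xi$ is a strictly positive random variable independent of $B$, and $\al>0$, $\be\in\R$ are constants. We put
\[
W_t=\be t+B_t, \qquad Z_t=\xi+W_t,
\]
and write $f\asymp g$ if $f/g$ lies between two positive constants. A {\it barrier} is a nondecreasing right-continuous function $\Ga:[0,\infty)\to[0,\infty]$. By convention $\Ga_{0-}=0$, so that $\Ga_0>0$ counts as a jump.

We study the equation
\begin{equation}
\label{eqmain}
X_t=\xi+\be t+B_t-\La_t, \quad \La_t=-\al\log \P(\tau>t), \quad \tau=\inf\{t\ge 0: X_t\le 0\}.
\end{equation}
It was derived in \cite{NS} as the limit of a system of banks with mutual exposures. There $X_t$ is the logarithmic distance to default of a typical bank, $\La_t$ is its loss from the defaults of the others, and $\al$ measures the exposure. By a solution we mean a barrier $\La$ satisfying \eqref{eqmain}. Its time of total default is
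\[
T=\inf\{t\ge 0: \La_t=\infty\}\in[0,\infty].
\]

Equation \eqref{eqmain} does not determine the sizes of the jumps of $\La$, which represent default cascades. A solution is called {\it physical} if no cascade passes a level at which it could stop:
\begin{equation}
\label{eqphys}
\P(\tau\ge t,\ Z_t>x)\le e^{-x/\al} \quad \text{for all } t\ge 0,\ x<\La_t.
\end{equation}
This is the jump condition of \cite{NS}, imposed also at $t=T$. There is always a smallest solution, and it is physical (Proposition \ref{propmin}).

We call a solution {\it regular} on $[0,t_1)$ if it is finite and has no jumps there, and is locally Lipschitz on $(0,t_1)$. The problem is to decide when the solution is regular on $[0,\infty)$. The answer involves the number
\begin{equation}
\label{eqalstar}
\al_*=\al_*(\xi)=\frac{1}{2\be}\left(\frac{1}{\E e^{-2\be\xi}}-1\right) \quad (\be\neq 0), \qquad \al_*=\E\xi \quad (\be=0).
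\end{equation}

We say that $\xi$ has a {\it log-concave tail} if $x\mapsto\P(\xi>x)$ is log-concave on $\R$. These are the laws with increasing failure rate. They include point masses and all laws with a log-concave density.

\begin{theorem}
\label{th1}
Suppose that $\xi$ has a log-concave tail, $\E e^{-2\be\xi}<\infty$, and $\xi$ is not exponential with mean $\al$. Then \eqref{eqmain} has exactly one physical solution, and it is regular on $[0,T)$.

(i) If $\al\le\al_*$, then $T=\infty$. If in addition $\be>0$, then
\begin{equation}
\label{eqsurv}
\P(\tau=\infty)^{1+2\al\be}=1-(1+2\al\be)\,\E e^{-2\be\xi}.
\end{equation}

(ii) If $\al>\al_*$, then $T<\infty$ and $\P(\tau=T)>0$. Thus there is exactly one cascade, and no bank survives it.
\end{theorem}

The sufficient condition extends to general initial laws by comparison.

\begin{theorem}
\label{th2}
Let $\xi^*$ satisfy the assumptions of Theorem \ref{th1} with $\al\le\al_*(\xi^*)$, and let $\La^*$ be its physical solution. Let $\xi$ be any initial condition such that
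\begin{equation}
\label{eqhr}
\P(\xi>y)\,\P(\xi^*>x)\ge\P(\xi>x)\,\P(\xi^*>y) \quad \text{for all } x\le y.
\end{equation}
Then \eqref{eqmain} has exactly one physical solution $\La$. It is regular on $[0,\infty)$, the difference $\La^*-\La$ is nondecreasing, and \eqref{eqsurv} holds if $\be>0$.

In particular, for every $\be\in\R$ the physical solution is unique and regular on $[0,\infty)$ in each of the following cases:

(a) $\xi\ge x_0>0$ and $\al\le\int_0^{x_0}e^{2\be x}\,dx$;

(b) the law of $\xi$ has a bounded density in a neighbourhood of $0$, and $\al$ is small enough.
\end{theorem}

The next result needs no assumption on the shape of the initial law and allows any number of jumps. When $1+2\al\be>0$, we set
\[
r=\sqrt{1+2\al\be}.
\]

\begin{theorem}
\label{th3}
Suppose $\E e^{\theta\xi}<\infty$ for all $\theta>0$. Every physical solution is of exactly one of the following three types, and only the first can occur if $1+2\al\be\le 0$.

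Collapse: $T<\infty$ and $\P(\tau=T)>0$.

Fast type: for $t\ge 1$,
\[
\P(\tau>t)\asymp t^{3/(2r)}\exp\Big\{-\frac{(1+r)^2}{2\al^2}\,t\Big\}.
\]

Slow type: for $t\ge 1$, $\P(\tau>t)\asymp 1$ if $\be>0$, $\P(\tau>t)\asymp t^{-1/2}$ if $\be=0$, and
\[
\P(\tau>t)\asymp t^{-3/(2r)}\exp\Big\{-\frac{(1-r)^2}{2\al^2}\,t\Big\} \quad \text{if } \be<0.
\]
\end{theorem}

Finally, we locate the three types as $\al$ varies.

\begin{theorem}
\label{th4}
Fix $\be$ and $\xi$ with $\E e^{\theta\xi}<\infty$ for all $\theta>0$.

(i) If $\al<\al_*$, every physical solution is of slow type. If $\al>\al_*$, every physical solution has a jump, finite or infinite.

(ii) There is $\al_c\in[\al_*,\infty)$ such that the smallest solution is of slow type for $\al<\al_c$, and every solution has $T<\infty$ for $\al>\al_c$.

(iii) If $\xi$ has a log-concave tail, then $\al_c=\al_*$ and the physical solution at $\al=\al_*$ is of fast type. Moreover, with $r_*^2=1+2\al_*\be$, as $\al\downarrow\al_*$,
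\[
\P(\tau=T)\asymp(\al-\al_*)^{1/r_*^2}, \qquad T\sim\frac{2\al_*^2}{r_*^2(1+r_*)^2}\log\frac{1}{\al-\al_*}.
\]
\end{theorem}

\section{Discussion}

For initial densities in the Sobolev space $W^1_2$ that vanish at $0$, Nadtochiy and Shkolnikov \cite{NS} constructed a solution with $\dot\La\in L^2$ up to a possible blow-up time. They conjectured that blow-up does not occur for small $\al$. Bayraktar, Guo, Tang and Zhang \cite{BGTZ} proved this when $\be$ exceeds a large positive constant depending on the initial density, and asked for conditions on the initial law that exclude blow-up. To our knowledge, theirs is the best previous global regularity result for \eqref{eqmain}.

Theorem \ref{th2}(b) removes the restriction on the drift. Our uniqueness proof is local in time, so the local solution of \cite{NS} coincides with ours. Hence $\dot\La\in L^2_{loc}[0,\infty)$ for their initial data, which is the absence of blow-up in the sense of \cite{NS} and \cite{BGTZ}.

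It is also shown in \cite{BGTZ} that blow-up occurs if $(1+\al\mu)\E e^{-\mu\xi}\ge 1$ for some $\mu>\max(0,2\be)$. For $\be\ge 0$ this condition follows from $\al>\al_*$. For such $\be$ the new content of Theorem \ref{th1} is the converse, together with the description of the blow-up. For $\be<0$ their condition is not sharp: for $\xi=x_0$ it requires $\al>x_0$, whereas $\al_*=(e^{2\be x_0}-1)/(2\be)<x_0$.

Log-concavity cannot simply be dropped from Theorem \ref{th1}. Take $\al=1$ and put half of the initial mass near a small $\ep$ and half near a large $K$. For $\be=0$ we have $\al_*>1$, but the condition of \cite{BGTZ} holds with $\mu=2$. For $\be=1$ we have $\al_*<1$, but $T=\infty$ by Proposition \ref{propslow}. For general initial laws we do not determine the type at $\al=\al_c$, and we do not address uniqueness after a finite jump.

Much more has been written on the linear feedback $\La_t=\al\P(\tau\le t)$, which gives the supercooled Stefan problem. See \cite{HLS}, \cite{DNS}, \cite{LS20} for blow-up and uniqueness, and \cite{BFH} for long time behaviour. The notion of a physical solution goes back to \cite{DIRT}.

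Several of our tools come from earlier work. Minimal solutions were studied in \cite{CRS}, and the lattice construction appears in \cite{LS24}. Proposition \ref{propcons} adapts the optional stopping argument of \cite{HLS}, whose analytic counterpart is the moment identity for Stefan problems, see \cite{FP}. In Proposition \ref{propsens} we compare hitting probabilities in the manner of \cite{LS20}. We then use a lower bound on a density to pass from masses to quantiles and obtain a short time contraction, as in \cite{Ko13}. The closure properties of the order \eqref{eqhr} are classical, see \cite{Ka}, \cite{SS}. The power $t^{3/(2r)}$ in Theorem \ref{th3} is a logarithmic correction of Bramson's kind \cite{Br}; for related free boundary problems see \cite{BBD}, \cite{BPT}.

Sections 3--5 contain the auxiliary results, and the theorems are deduced in Section 6.

\section{Two-sided estimates for survival probabilities and their consequences}

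The process $\al^{-1}X_{\al^2t}$ solves \eqref{eqmain} with $(\al,\be,\xi)$ replaced by $(1,\al\be,\xi/\al)$, and this replaces $\al_*$ by $\al_*/\al$. We therefore take $\al=1$ in Sections 3--5. Put $\ka=\be+1/2$, so that $r^2=2\ka$ when $\ka>0$. Under the measure $\tilde\P$ with density process $e^{W_t-\ka t}$, the process $W$ is a Brownian motion with drift $1+\be$.

For a barrier $\Ga$ let $\tau_\Ga=\inf\{t\ge 0: Z_t\le\Ga_t\}$ and $\Phi(\Ga)_t=-\log\P(\tau_\Ga>t)$. The map $\Phi$ is order preserving on barriers, and the solutions are its fixed points. Barriers are upper semicontinuous, so $\tau_\Ga>t$ if and only if $Z>\Ga$ on $[0,t]$.

By the strong Markov property, $Z$ takes values strictly below $Z_{\tau_\Ga}$ immediately after $\tau_\Ga$. Since $\Ga$ is nondecreasing, it follows that, for $t>0$ and any increasing sequence of finite grids $\Pi_n\subset[0,t)$ with dense union,
\begin{equation}
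\label{eqgrid}
\{Z_s>\Ga_s \text{ for all } s\in\Pi_n\}\downarrow\{\tau_\Ga\ge t\} \quad \text{a.s.}
\end{equation}

Given a solution $\La$, we set
\[
G_t(x)=\P(\tau\ge t,\, Z_t>x), \quad H_t(x)=\P(\tau>t,\, Z_t>x), \quad R_t(x)=e^xG_t(x).
\]
Then $H_t(x)=G_t(x\vee\La_t)$. Also $G_t(x)=\P(\tau\ge t)=e^{-\La_{t-}}$ for $x\le\La_{t-}$, because $\xi>0$ and $Z_t$ has a density for $t>0$. Hence
\begin{equation}
\label{eqRone}
R_t(\La_{t-})=1 \ \text{ if } \La_{t-}<\infty, \qquad R_t(\La_t)=1 \ \text{ if } \La_t<\infty.
\end{equation}
Thus solutions without jumps are physical, and \eqref{eqphys} is equivalent to the implication
\begin{equation}
\label{eqphysR}
R_t(x)>1 \ \Longrightarrow\ \La_t<x.
\end{equation}

\begin{prop}
\label{propmin}
(i) There is a solution lying below every barrier $\Ga$ with $\Phi(\Ga)\le\Ga$. It is physical.

(ii) Let $\La$ be a physical solution and $\Ga$ a continuous real function on $[t_0,t_1]$ such that
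\[
\P(\tau\ge t_0,\ Z>\Ga \text{ on } [t_0,t])>e^{-\Ga_t} \quad \text{for all } t\in[t_0,t_1].
\]
Then $\La<\Ga$ on $[t_0,t_1]$.
\end{prop}

\begin{proof}
(i) Call a barrier $\Ga$ a supersolution if $\Phi(\Ga)\le\Ga$; an example is $\Ga\equiv\infty$. The infimum $\La$ of all supersolutions is nondecreasing and upper semicontinuous, hence a barrier. By monotonicity $\Phi(\La)\le\La$. Then $\Phi(\La)$ is a supersolution too, so $\Phi(\La)=\La$.

Suppose $R_t(x)>1$ for some $x<\La_t$. Then $x>\La_{t-}$. Let $\Ga$ equal $\La$ on $[0,t)$, $x$ on $[t,t+\ep)$, and $\infty$ afterwards. As $\ep\to 0$, the probability $\P(\tau\ge t,\ Z>x \text{ on } [t,t+\ep])$ tends to $G_t(x)>e^{-x}$. So $\Ga$ is a supersolution for small $\ep$, which contradicts $\Ga_t<\La_t$.

(ii) Otherwise the closed set $\{t\in[t_0,t_1]:\La_t\ge\Ga_t\}$ has a least element $t$. As $\La<\Ga$ on $[t_0,t)$, the assumption gives $R_t(\Ga_t)>1$, contradicting \eqref{eqphysR}.
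\end{proof}

\begin{prop}
\label{propchern}
Suppose $\E e^{\theta\xi}<\infty$ for some $\theta>1$. For any solution,
\begin{equation}
\label{eqchern}
R_t(x)\le\E e^{\theta\xi}\,\exp\{(\theta\be+\theta^2/2)t-(\theta-1)x\}.
\end{equation}
Consequently $\La_t\le C(1+t)$ for $t<T$, and $\P(\tau=T)=e^{-\La_{T-}}>0$ if $T<\infty$. If $\ka\le 0$, then $T<\infty$.
\end{prop}

\begin{proof}
Estimate \eqref{eqchern} is Markov's inequality for $e^{\theta Z_t}$. The bound on $\La_t$ follows from it and \eqref{eqRone}. Next,
\[
e^x\P(W_t>x)=e^{\ka t}\,\tilde\E[e^{x-W_t};W_t>x]\le e^{\ka t}(2\pi t)^{-1/2}.
\]
Hence $1=R_t(\La_t)\le e^{\ka t}(2\pi t)^{-1/2}\,\E e^\xi$ for $0<t<T$. If $\ka\le 0$, this bounds $T$.
\end{proof}

In the rest of this section $\ka>0$. Define the curves
\[
\Ga^\pm_t=\frac{(1\pm r)^2}{2}\,t\mp\frac{3}{2r}\log(1+t).
\]
The formula for $\Ga^-$ is used only for $\be<0$. We set $\Ga^-_t=\frac12\log(1+t)$ for $\be=0$ and $\Ga^-_t=0$ for $\be>0$. The constants $C,C_0$ in the rest of the section depend only on $\be$ and on an upper bound for $\E e^{(2+r)\xi}$. They can be chosen uniformly for $\be$ in compact subsets of $(-1/2,0)$ or of $(0,\infty)$.

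\begin{prop}
\label{proptwosided}
For $\Ga=\Ga^+$ and $\Ga=\Ga^-$,
\begin{equation}
\label{eqlower}
\P(1+W>\Ga \text{ on } [0,t])\ge C_0^{-1}e^{-\Ga_t}, \quad t\ge 0.
\end{equation}
Let either $(\Ga,c)=(\Ga^+,1+r)$, or $\be<0$ and $(\Ga,c)=(\Ga^-,1-r)$. Then, for $t\ge 1$, $y>0$, $z\ge 0$,
\begin{equation}
\label{equpper}
\P(y+W>\Ga \text{ on } [0,t],\ y+W_t>\Ga_t+z)\le Cy(1+z)e^{c(y-z)}e^{-\Ga_t}.
\end{equation}
\end{prop}

\begin{proof}
The case $\be>0$, $\Ga=\Ga^-$ is clear. In the other cases $\gamma_s=\Ga_s-\be s$ has the form $cs+k\log(1+s)$. For $\be=0$, $\Ga=\Ga^-$ we have $c=0$, $k=1/2$. In the two remaining cases $c>0$ is as in the statement, $c+\be=c^2/2$ and $k=3/2+ck$, so that
\begin{equation}
\label{eqexpGa}
e^{-\Ga_t}=(1+t)^{-3/2-ck}e^{-c^2t/2}.
\end{equation}

Let $\mathbf B$ be a standard Brownian motion in $\R^3$, $\mathbf e$ a unit vector, and $\rho_s=|y\mathbf e+\mathbf B_s|$. On paths positive up to time $t$, the law of Brownian motion started from $y$ has density $y/\rho_t$ with respect to the law of the Bessel process $\rho$, see \cite{RY}. By this fact and Girsanov's theorem, the probability in \eqref{equpper} equals
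\begin{equation}
\label{eqbessel}
\exp\Big\{-\frac12\int_0^t\dot\gamma_s^2\,ds\Big\}\,\E\Big[\frac{y}{\rho_t}\,e^{-c(\rho_t-y)-kI};\ \rho_t>z\Big],
\end{equation}
where
\[
I=\frac{\rho_t-y}{1+t}+\int_0^t\frac{\rho_s-y}{(1+s)^2}\,ds.
\]
The first factor in \eqref{eqbessel} is $\asymp(1+t)^{-ck}e^{-c^2t/2}$.

Write $\mathbf B_s=\mathbf b_s+(s/t)\mathbf B_t$, where the bridge $\mathbf b$ is independent of $\mathbf B_t$. Since $|\rho_s-y|\le|\mathbf B_s|$,
\[
|I|\le J+\frac{\log(1+t)}{t}|\mathbf B_t|\le J+\frac{|\mathbf B_t|}{\sqrt t}, \qquad J=\int_0^t\frac{|\mathbf b_s|}{(1+s)^2}\,ds.
\]
The coordinates of $\mathbf b_s/\sqrt{1+s}$ are centred Gaussian with variance at most $1$. Jensen's inequality for the probability measure $\frac12(1+s)^{-3/2}ds$ on $(0,\infty)$ therefore gives $\E e^{|k|J}\le C$ uniformly in $t$, and hence $\E e^{-|k|J}\ge 1/C$.

The density of $\mathbf B_t$ at $w$, multiplied by $e^{|k||w|/\sqrt t}$, is at most $Ct^{-3/2}$. So for $c>0$ the expectation in \eqref{eqbessel} is at most
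\[
Ct^{-3/2}ye^{cy}\int_{|w|>z}|w|^{-1}e^{-c|w|}\,dw\le Ct^{-3/2}y(1+z)e^{c(y-z)}.
\]
Together with \eqref{eqexpGa}, this proves \eqref{equpper}.

For \eqref{eqlower} it suffices to consider $t\ge 1$. Take $y=1$, $z=0$ in \eqref{eqbessel}. If $c>0$, the event $|\mathbf B_t|\le 1$ contributes at least $C^{-1}t^{-3/2}$ to the expectation. If $c=0$, the event $|\mathbf B_t|\le\sqrt t$ contributes at least $C^{-1}t^{-1/2}$.
\end{proof}

The long time behaviour of a solution is decided by whether $R$ ever exceeds the level
\[
M=e\,(C_0+1+r^{-2}).
\]
In the next two propositions $\La$ is a physical solution and $\E e^{(2+r)\xi}<\infty$.

\begin{prop}
\label{propslow}
If $R_{t_0}(x_0)>M$ for some $t_0,x_0$, then $T=\infty$ and $\La-\Ga^-$ is bounded.
\end{prop}

\begin{proof}
Put $\Ga_t=x_0-1+\Ga^-_{t-t_0}$ for $t\ge t_0$. By the Markov property and \eqref{eqlower},
\[
\P(\tau\ge t_0,\ Z>\Ga \text{ on } [t_0,t])\ge G_{t_0}(x_0)\,C_0^{-1}e^{-\Ga^-_{t-t_0}}>e^{-\Ga_t}.
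\]
By Proposition \ref{propmin}(ii), $\La-\Ga^-$ is bounded above.

The lower bound is trivial for $\be>0$. For $\be=0$ it follows from $\P(\tau>t)\le\P(Z>0 \text{ on } [0,t])\le t^{-1/2}\E\xi$. For $\be<0$, fix $t$ and put $A=\sup_{s\le t}(\Ga^-_s-\La_s)^+<\infty$. Applying \eqref{equpper} with $y=\xi+A$, $z=0$, we get
\[
e^{-\La_s}\le\P(\xi+A+W>\Ga^- \text{ on } [0,s])\le C(1+A)e^{(1-r)A}e^{-\Ga^-_s}, \quad 1\le s\le t.
\]
For $s\le 1$ we have $\Ga^-_s-\La_s\le C$. Thus $e^A\le C(1+A)e^{(1-r)A}$, which bounds $A$ independently of $t$.
\end{proof}

\begin{prop}
\label{propfast}
If $R_t(x)\le M$ for all $t,x$, then $|\La_t-\Ga^+_t|\le C$ for all $t<T$. Moreover, for all finite $t\le T$,
\begin{equation}
\label{eqtailfast}
R_t(\Ga^+_t+y)\le C(1+y)e^{-ry}, \quad y\ge 0.
\end{equation}
\end{prop}

\begin{proof}
For $t\le 1$ both claims follow from Proposition \ref{propchern} with $\theta=1+r$, so assume $T>1$. Write $\Ga=\Ga^+$ and $v=(1+r)^2/2$, and note that $\Ga_{s+u}\le\Ga_s+vu$ for $s,u\ge 0$. Fix $t\in[1,T)$ and consider the finite numbers
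\[
A=\sup_{s\le t}(\Ga_s-\La_s)^+, \qquad A'=\sup_{s\le t}(\La_s-\Ga_s)^+.
\]
We bound each of them in terms of the other.

{\it Step 1.} Let $1\le s\le t$ and $y\ge 0$. On the event $\{\tau\ge s,\ Z_s>\Ga_s+y\}$ the path $\xi+A+W$ stays above $\Ga$ on $[0,s]$ and ends above $\Ga_s+A+y$. So \eqref{equpper} gives
\begin{equation}
\label{eqstep1}
R_s(\Ga_s+y)\le C(1+A)^2(1+y)e^{-ry}.
\end{equation}
Since $R_s(\La_s)=1$, we obtain $A'\le C\log(2+A)$.

{\it Step 2.} By Harris' inequality, increasing events of independent random variables are positively correlated. Applying it to $\xi$ and the increments of $W$, and using \eqref{eqgrid} and $\La_1\le C$, we find
\[
H_1(x)\ge\P(\tau>1)\,\P(Z_1>x)\ge C^{-1}e^{-x^2}, \quad x\ge 0.
\]
Take $x=v+A'+1$ and $1\le s\le t$. By \eqref{eqlower}, a path with $Z_1>x$ satisfies $Z_{1+u}>v+A'+\Ga_u$ for all $u\le s-1$ with conditional probability at least $C^{-1}e^{-\Ga_s}$. As $v+A'+\Ga_u\ge A'+\Ga_{1+u}\ge\La_{1+u}$, it follows that
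\begin{equation}
\label{eqstep2}
H_s(\Ga_s)\ge e^{-C(1+A')^2}e^{-\Ga_s}, \quad 1\le s\le t.
\end{equation}

{\it Step 3.} Suppose $s\le t$ and $a=\Ga_s-\La_s\ge\max(2,2v)$. Put $u=a/(2v)$. Since $a\le vs$, we have $1\le u\le s-u$. Also $\Ga_{s-u}\ge\Ga_s-a/2\ge\La_s+1$. So a path that is alive and above $\Ga_{s-u}$ at time $s-u$ survives until time $s$ unless it drops by at least $1$. Hence
\[
G_s(\Ga_{s-u}+(1+\be)u)\ge H_{s-u}(\Ga_{s-u})\,\P(W>-1 \text{ on } [0,u],\ W_u>(1+\be)u).
\]
A standard Brownian motion stays above $-1$ on $[0,u]$ and ends in $(0,1)$ with probability at least $C^{-1}u^{-3/2}$. Passing to $\tilde\P$ and using $1+\be>0$, we see that the last factor is at least $C^{-1}u^{-3/2}e^{\ka u-(1+\be)u}$. With \eqref{eqstep2} this yields
\[
M\ge R_s(\Ga_{s-u}+(1+\be)u)\ge e^{-C(1+A')^2}u^{-3/2}e^{\ka u}.
\]
Thus $u\le C(1+A')^2$, and so $A\le C(1+A')^2$.

Steps 1 and 3 give $A\le C\log^2(2+A)$. Therefore $A,A'\le C$ independently of $t$. Estimate \eqref{eqstep1} uses the lower bound on $\La$ only before time $s$, so it also holds at $s=T$ when $T$ is finite. This proves \eqref{eqtailfast}.
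\end{proof}

\section{A conservation law and log-concavity}

Let $S(x)=\int_0^xe^{-2\be y}\,dy$ be the scale function of $Z$. If $\E S(\xi)<\infty$, then $S(Z_t)$ is a martingale, and \eqref{eqalstar} gives
\begin{equation}
\label{eqDal}
(1+2\be)\,\E S(\xi)-1=(\al_*-1)\,\E e^{-2\be\xi}.
\end{equation}
In particular, $\al_*\ge 1$ then forces $\ka>0$. For $\ka>0$ we set
\[
D=\E S(\xi)-r^{-2},
\]
which has the sign of $\al_*-1$.

\begin{prop}
\label{propcons}
Let $\La$ be a physical solution and let $\La_{t-}<\infty$.

(i) We have $\P(Z_{\tau\wedge t}>x)=G_t(x)$ for $x\ge\La_{t-}$, and
\begin{equation}
\label{eqstopped}
\P(Z_{\tau\wedge t}>x)\le e^{-x} \quad \text{for } 0\le x<\La_{t-}.
\end{equation}
Equality holds in \eqref{eqstopped} if $R_s=1$ on $[\La_{s-},\La_s]$ for all $s<t$.

(ii) If $\ka>0$ and $\E S(\xi)<\infty$, then
\begin{equation}
\label{eqcons}
D\le\int_{\La_{t-}}^\infty e^{-r^2x}(R_t(x)-1)\,dx,
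\end{equation}
with equality if $\La$ has no jumps on $[0,t)$.
\end{prop}

\begin{proof}
(i) We have $Z_{\tau\wedge t}\ge\La_{(\tau\wedge t)-}\ge 0$, and $Z_\tau\le\La_\tau\le\La_{t-}$ if $\tau<t$. This gives the first claim.

For $0\le x<\La_{t-}$ put $s=\inf\{u:\La_u>x\}<t$, so that $\La_{s-}\le x\le\La_s$. If $\tau<s$, then $Z_\tau\le x$. If $\tau=s$, then $Z_{\tau\wedge t}=Z_s$. If $\tau>s$, then both $Z_s$ and $Z_{\tau\wedge t}$ exceed $x$. Hence $\P(Z_{\tau\wedge t}>x)=G_s(x)=e^{-x}R_s(x)$, and $R_s(x)\le 1$ by \eqref{eqphysR}.

(ii) By optional stopping,
\[
D=\int_0^\infty e^{-2\be x}\big(\P(Z_{\tau\wedge t}>x)-e^{-x}\big)\,dx.
\]
It remains to split the integral at $\La_{t-}$ and apply (i).
\end{proof}

\begin{prop}
\label{propsign}
Let $\ka>0$ and $\E S(\xi)<\infty$.

(i) If $D\ge 0$ and $\E e^{\theta\xi}<\infty$ for some $\theta>1$, then $T=\infty$ for every physical solution.

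(ii) If there is a solution with $T=\infty$ and without jumps, then $D\ge 0$. For $\be>0$ such a solution satisfies \eqref{eqsurv}.
\end{prop}

\begin{proof}
(i) Suppose $T<\infty$. By Proposition \ref{propchern}, $\La_{T-}<\infty$ and $R_T(x)\to 0$ as $x\to\infty$. Since $\La_T=\infty$, \eqref{eqphysR} gives $R_T\le 1$. So \eqref{eqcons} at $t=T$ yields $D<0$, a contradiction.

(ii) Now \eqref{eqcons} is an equality for all $t$. If $\be\le 0$, then $\tau<\infty$ a.s., so $\La_t\to\infty$ and $D\ge-r^{-2}e^{-r^2\La_t}\to 0$. If $\be>0$, then $Z_t\to\infty$, so $G_t(x)\to p=\P(\tau=\infty)=e^{-\La_\infty}$. By dominated convergence,
\[
D=\int_{\La_\infty}^\infty e^{-2\be x}(p-e^{-x})\,dx=\frac{p^{r^2}}{2\be r^2}\ge 0.
\]
As $2\be r^2D=1-r^2\E e^{-2\be\xi}$, this is \eqref{eqsurv}.
\end{proof}

We call a solution {\it nondegenerate} at a time $t<T$ if there are $q\in(0,1)$ and $\de>0$ such that
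\begin{equation}
\label{eqnondeg}
H_t(y)\ge e^{-q(y-x)}H_t(x) \quad \text{for } x\le y\le\La_t+\de.
\end{equation}

\begin{prop}
\label{proplogconc}
Let $\xi$ have a log-concave tail, and let $\La$ be a physical solution. Then each $R_t$ is log-concave, $\La$ has no jumps on $[0,T)$, and $\La$ is nondegenerate at every $t<T$. The constants $q,\de$ can be chosen locally uniformly on $(0,T)$.
\end{prop}

\begin{proof}
Suppose first that absorption is checked only on a finite grid. The tail function of the surviving mass then evolves by two operations: convolution with a Gaussian density, and the truncation $h\mapsto h(\cdot\vee a)=\min(h,h(a))$. Both preserve log-concavity, the first by Pr\'ekopa's theorem \cite{Pr}. By \eqref{eqgrid}, $G_t$ and $R_t$ are log-concave.

For $s<T$, log-concavity and \eqref{eqRone} give $R_s\ge 1$ on $[\La_{s-},\La_s]$, while \eqref{eqphysR} gives $R_s\le 1$ there. So \eqref{eqstopped} is an equality for all $t<T$.

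We claim that $\sup_xR_t(x)>1$ for $t<T$. Suppose instead that $R_t\le 1$. Choose $t'\in(t,T)$ and put $y=\La_{t'-}$. By Proposition \ref{propcons}(i),
\[
\P(Z_{\tau\wedge t}>x)\le e^{-x}=\P(Z_{\tau\wedge t'}>x), \quad 0\le x<y,
\]
and therefore
\begin{equation}
\label{eqjensen}
\E\min\big(S(Z_{\tau\wedge t}),S(y)\big)\le\E\min\big(S(Z_{\tau\wedge t'}),S(y)\big).
\end{equation}
Given the past up to time $t$, the variable $S(Z_{\tau\wedge t'})$ has mean $S(Z_{\tau\wedge t})$. On the event $\tau>t$ it falls on each side of $S(y)$ with positive conditional probability. Indeed, $\La$ is strictly increasing on $[0,T)$, because absorption is possible in every time interval. So absorption before $(t+t')/2$ gives $Z_\tau<y$. On the other hand, $Z_t>\La_t$ and $\La$ is right-continuous and bounded on $[t,t']$, so the path can survive and end above $y$. Thus Jensen's inequality is strict on $\{\tau>t\}$, contradicting \eqref{eqjensen}.

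By the claim, $R_t(x_2)>1$ for some $x_2>\La_t$. By log-concavity $R_t>1$ on $(\La_{t-},x_2]$. Hence $\La_t=\La_{t-}$ and $H_t=G_t$.

Choose $x_1\in(\La_t,x_2)$ with $R_t(x_1)<R_t(x_2)$. By concavity, all slopes of $\log R_t$ on $(-\infty,x_1]$ are at least its positive slope between $x_1$ and $x_2$. This is \eqref{eqnondeg}. Finally, $\La_t$ and $G_t(x_i)$ are continuous in $t\in(0,T)$, because $\P(\tau=t)=\P(Z_t=x_i)=0$. So the same $x_1,x_2$ serve for nearby times.
\end{proof}

\begin{prop}
\label{proporder}
Let $\xi^*$ have a log-concave tail, and let $\La^*$ be a finite solution without jumps for $\xi^*$, with absorption time $\tau^*$ and tail functions $H^*_t$. Let $\KC$ be the set of functions $\Ga$ on $[0,\infty)$ such that
\[
\Ga_0=0, \qquad 0\le\Ga_t-\Ga_s\le\La^*_t-\La^*_s \quad \text{for } s\le t.
\]
If $\xi$ satisfies \eqref{eqhr} and $\Ga\in\KC$, then $\Phi(\Ga)\in\KC$, and for each $t>0$ the function
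\begin{equation}
\label{eqratio}
x\mapsto\P(\tau_\Ga>t,\ Z_t>\Ga_t+x)\,/\,H^*_t(\La^*_t+x)
\end{equation}
is nondecreasing where its denominator is positive.
\end{prop}

\begin{proof}
Write $h\succeq h^*$ if $h(y)h^*(x)\ge h(x)h^*(y)$ for all $x\le y$. This relation is preserved by convolution with a Gaussian density $g$. Indeed, $(h*g)(y)(h^**g)(x)-(h*g)(x)(h^**g)(y)$ equals
\[
\iint_{u<w}[h(w)h^*(u)-h(u)h^*(w)]\,[g(y-w)g(x-u)-g(y-u)g(x-w)]\,du\,dw,
\]
and both brackets are nonnegative.

For a grid $0=s_0<\dots<s_n=t$ put
\[
h_j(x)=\P(Z_{s_i}>\Ga_{s_i} \text{ for } i\le j,\ Z_{s_j}>\Ga_{s_j}+x), \qquad d_j=\Ga_{s_{j+1}}-\Ga_{s_j}.
\]
Define $h^*_j,d^*_j$ in the same way from $\xi^*,\La^*$. Then $d_j\le d^*_j$, each $h^*_j$ is log-concave, and
\[
h_{j+1}(x)=(h_j*g)(x^++d_j), \qquad h^*_{j+1}(x)=(h^*_j*g)(x^++d^*_j),
\]
where $g$ is the density of $W_{s_{j+1}-s_j}$. By \eqref{eqhr}, $h_0\succeq h^*_0$. If $h_j\succeq h^*_j$, then
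\[
\frac{(h_j*g)(x+d_j)}{(h^*_j*g)(x+d^*_j)}=\frac{(h_j*g)(x+d_j)}{(h^*_j*g)(x+d_j)}\cdot\frac{(h^*_j*g)(x+d_j)}{(h^*_j*g)(x+d^*_j)}
\]
is nondecreasing in $x$: the first factor by the convolution property, the second by log-concavity. Hence $h_{j+1}\succeq h^*_{j+1}$. Comparing the limit of this ratio at $-\infty$ with its value at $0$, we also get $h_j(0)/h^*_j(0)\le h_{j+1}(0)/h^*_{j+1}(0)$.

Now refine the grid, keeping a given $s<t$ in it, and use \eqref{eqgrid}. We obtain the monotonicity of \eqref{eqratio} and the inequality
\[
\P(\tau_\Ga>s)/\P(\tau^*>s)\le\P(\tau_\Ga>t)/\P(\tau^*>t).
\]
Since $\Phi(\Ga)_0=0$, this says that $\Phi(\Ga)\in\KC$.
\end{proof}

\section{Sensitivity analysis for the loss curve}

The value $\La_t$ is the quantile of level $\P(\tau\le t)$ of the standard exponential law. Nondegeneracy says that, near this quantile, the density of the surviving mass is strictly below the exponential density. This gives a contraction for short times.

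\begin{prop}
\label{propsens}
For $q\in(0,1)$ and $\de>0$ there are positive $\ep,s_0,C$, depending only on $q,\de,\be$, with the following property. Let $h^1$ be the tail function of a positive random variable $\eta$, with $h^1(y)\ge e^{-q(y-x)}h^1(x)$ for $x\le y\le\de$. Let $h^2$ be bounded and nonincreasing. Let $s_1\le s_0$, and let $\la^1,\la^2$ be barriers, not exceeding $\ep$ on $[0,s_1]$, such that
\begin{equation}
\label{eqrestart}
e^{-\la^i_s}=\E h^i(Y^i_s), \qquad Y^i_s=\max_{u\le s}(\la^i_u-W_u), \qquad s\le s_1.
\end{equation}
Then
\[
\sup_{s\le s_1}(\la^2_s-\la^1_s)^+\le C\sup_x(h^1(x)-h^2(x))^+.
\]
\end{prop}

\begin{proof}
Denote the two suprema by $d$ and $\Delta$, and require $\ep\le\de/4$. Then $d\le\de/4$ and $Y^2_s\le Y^1_s+d$. Taking $\eta$ independent of $W$, we get
\[
e^{-\la^1_s}-e^{-\la^2_s}\le\P(Y^1_s<\eta\le Y^1_s+d)+\Delta.
\]
Conditioning on $W$ shows that the part of this probability with $\eta\le\de$ is at most $qd$.

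For the other part, note that $\pi(y)=\P(Y^1_s\ge y)$ is the probability that $y+W$ meets the barrier $\la^1$ by time $s$. For $y\ge 3\de/4$ the path must first reach the level $\de/4$. By the strong Markov property,
\[
\pi(y)=\int_0^sf(u,y-\de/4)\,\psi(u)\,du, \qquad f(u,z)=\frac{z}{\sqrt{2\pi u^3}}\exp\Big\{-\frac{(z+\be u)^2}{2u}\Big\},
\]
where $0\le\psi\le 1$ does not depend on $y$. So on $[3\de/4,\infty)$ the function $\pi(y)$ has Lipschitz constant at most
\[
\omega(s_0)=\int_0^{s_0}\sup_{z\ge\de/2}|\pa_zf(u,z)|\,du,
\]
which tends to $0$ with $s_0$. Conditioning on $\eta$ now shows that the part with $\eta>\de$ is at most $\omega(s_0)d$.

The exponential density is at least $e^{-\ep}$ on $[0,\ep]$. Hence $e^{-\ep}d\le(q+\omega(s_0))d+\Delta$. It remains to choose $\ep,s_0$ with $q+\omega(s_0)<e^{-\ep}$.
\end{proof}

\begin{prop}
\label{propreg}
Let $\La$ be a solution that has no jumps on $[0,T)$ and is nondegenerate at every $t<T$.

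(i) Every physical solution coincides with $\La$ on $[0,T)$.

(ii) If $q,\de$ in \eqref{eqnondeg} are locally uniform on $(0,T)$, then $\La$ is locally Lipschitz there.
\end{prop}

\begin{proof}
By the Markov property, for any solution, $t_0<T$ and $u\ge 0$, the pair
\begin{equation}
\label{eqpair}
\la_s=\La_{t_0+u+s}-\La_{t_0}, \qquad h(x)=e^{\La_{t_0}}H_{t_0+u}(\La_{t_0}+x)
\end{equation}
satisfies \eqref{eqrestart}. For $u=0$, $h$ is the tail function of a positive random variable.

(i) Let $\tilde\La$ be physical, and suppose $t_0=\inf\{t:\tilde\La_t\neq\La_t\}<T$. The two solutions have the same $R_{t_0}$. By \eqref{eqnondeg}, $R_{t_0}>1$ on $(\La_{t_0},\La_{t_0}+\de]$. So \eqref{eqphysR} gives $\tilde\La_{t_0}\le\La_{t_0}=\tilde\La_{t_0-}$, and the solutions agree at $t_0$. Their pairs \eqref{eqpair} with $u=0$ have the same $h$. By right-continuity, Proposition \ref{propsens} applies to these pairs, in either order, for small $s_1>0$. Thus $\tilde\La=\La$ on $[t_0,t_0+s_1]$, a contradiction.

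(ii) Fix $t_1\in(0,T)$. Take $q,\de$ valid near $t_1$ and the corresponding $\ep,s_0$. Choose $s_1\le s_0$ so small that $[t_1-2s_1,t_1+2s_1]$ lies in this neighbourhood and $\La$ varies on it by less than $\ep$. Since $\La$ is monotone, it has a finite derivative at some $t_0\in(t_1-s_1,t_1)$. We claim that
\begin{equation}
\label{eqtimeshift}
\sup_x\big(H_{t_0}(x)-H_{t_0+u}(x)\big)\le Cu \quad \text{for small } u>0,
\end{equation}
where constants may now depend on $t_0$. Given this, apply Proposition \ref{propsens} to the pairs \eqref{eqpair} with shifts $0$ and $u$. It gives $\La_{t+u}-\La_t\le Cu$ for all $t\in[t_0,t_0+s_1]$ and small $u$, so $\La$ is Lipschitz near $t_1$.

To prove \eqref{eqtimeshift}, note that differentiability at $t_0$ gives
\begin{equation}
\label{eqdiff}
\La_{t_0}-\La_{t_0-v}\le Cv, \quad \P(t_0-v\le\tau\le t_0)\le Cv, \quad \P(t_0<\tau\le t_0+u)\le Cu
\end{equation}
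for $0\le v\le t_0$ and small $u$. Put $\Psi(v,z)=\P(W_v>z)$. As $Z_\tau=\La_\tau$ for $\tau<T$, the strong Markov property gives
\[
H_t(x)=\E\Psi(t,x-\xi)-\E[\Psi(t-\tau,x-\La_\tau);\ \tau\le t], \quad t<T.
\]
We have
\[
\pa_v\Psi(v,z)=\frac{z+\be v}{2\sqrt{2\pi v^3}}\exp\Big\{-\frac{(z-\be v)^2}{2v}\Big\}.
\]
So the first term in $H_t(x)$ is Lipschitz in $t$ near $t_0$, uniformly in $x$. By \eqref{eqdiff}, the event $t_0<\tau\le t_0+u$ contributes at most $Cu$ to the second term. It therefore suffices to bound
\begin{equation}
\label{eqkernel}
\E\big[\,|\pa_v\Psi(t_0+w-\tau,x-\La_\tau)|;\ \tau\le t_0\big]
\end{equation}
uniformly in $x$ and $w\in(0,1]$.

Put $y=x-\La_{t_0}$, $v=t_0-\tau$ and $v'=v+w$. By \eqref{eqdiff}, $|x-\La_\tau-y|\le Cv'$. Hence the integrand in \eqref{eqkernel} is at most
\[
C\big(|y|(v')^{-3/2}+(v')^{-1/2}\big)e^{-y^2/(4v')}\le C\chi(v), \qquad \chi(v)=\min(|y|v^{-3/2},y^{-2})+v^{-1/2}.
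\]
The function $\chi$ is nonincreasing. By the second bound in \eqref{eqdiff}, the expectation \eqref{eqkernel} is thus at most $C\int_0^{t_0}\chi(v)\,dv\le C(3+2\sqrt{t_0})$.
\end{proof}

\section{Proof of the Theorems}

We keep the normalization $\al=1$, except where different values of $\al$ are compared.

\medskip
{\it Proof of Theorem \ref{th1}.}
A physical solution exists by Proposition \ref{propmin}. By Propositions \ref{proplogconc} and \ref{propreg}, each physical solution is regular before its time of total default, and every other physical solution agrees with it there. So there is only one.

The function $R_0$ is log-concave and $R_0(0)=1$. We distinguish two cases.

Suppose first that $R_0(x)<1$ for some $x>0$. Then $R_0$ decays at least exponentially, so $\E e^{\theta\xi}<\infty$ for some $\theta>1$. If $\ka\le 0$, then $\al_*<1$ by \eqref{eqDal}, and $T<\infty$ by Proposition \ref{propchern}. If $\ka>0$, Proposition \ref{propsign} shows that $T=\infty$ if and only if $D\ge 0$, that is, if and only if $\al_*\ge 1$. Whenever $T<\infty$, we have $\P(\tau=T)>0$ by Proposition \ref{propchern}.

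Suppose now that $R_0\ge 1$ on $[0,\infty)$. Then $R_0$ is nondecreasing. Its limit $\ell\le\infty$ exceeds $1$, since $\xi$ is not standard exponential. From
\[
\int_0^\infty e^{-2\ka x}R_0(x)\,dx=\E S(\xi)<\infty
\]
we get $\ka>0$ and $D>0$. So $\al_*>1$, and we must show that $T=\infty$.

Let $\La_{t_0-}<\infty$. By the strong Markov property,
\[
G_{t_0}(x)\ge\P(Z_{t_0}>x)-\P\Big(\max_{u\le t_0}W_u>x-\La_{t_0-}\Big).
\]
The last term is $o(e^{-x})$ as $x\to\infty$, and $e^x\P(Z_{t_0}>x)=\E[e^{W_{t_0}}R_0(x-W_{t_0})]$. By Fatou's lemma, $\liminf_{x\to\infty}R_{t_0}(x)\ge\ell e^{\ka t_0}\ge\ell$.

Fix $\ep>0$ such that $m=\min_{u\le\ep}W_u$ satisfies $\ell\,\E e^m>1$. By Fatou's lemma again, for large $K$,
\[
e^K\,\P(\tau\ge t_0,\ Z>K \text{ on } [t_0,t_0+\ep])=\E[e^mR_{t_0}(K-m)]>1.
\]
Proposition \ref{propmin}(ii) with $\Ga\equiv K$ gives $\La_{t_0+\ep}<\infty$. Since $\ep$ does not depend on $t_0$, iteration from $t_0=0$ gives $T=\infty$.

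In both cases \eqref{eqsurv} follows from Proposition \ref{propsign}(ii).

\medskip
{\it Proof of Theorem \ref{th2}.}
By Theorem \ref{th1}, $\La^*$ is regular on $[0,\infty)$. The set $\KC$ of Proposition \ref{proporder} is closed under pointwise infima, has the largest element $\La^*$, and is mapped into itself by $\Phi$. As in Proposition \ref{propmin}(i), the infimum $\La$ of all $\Ga\in\KC$ with $\Phi(\Ga)\le\Ga$ is a solution. It is regular on $[0,\infty)$, because its increments are bounded by those of $\La^*$.

By Proposition \ref{proplogconc}, $\La^*$ is nondegenerate at every time. By the monotonicity of \eqref{eqratio} for $t>0$, and by \eqref{eqhr} for $t=0$, inequality \eqref{eqnondeg} passes from $\La^*$ to $\La$ with the same $q,\de$. Proposition \ref{propreg}(i) gives uniqueness, and Proposition \ref{propsign}(ii) gives \eqref{eqsurv}.

In case (a) take $\xi^*=x_0$, for which $\al_*(\xi^*)=\int_0^{x_0}e^{2\be x}\,dx$. In case (b), working in the original units, choose $a,K>0$ such that $\P(\xi>a)\ge 1/2$ and $\xi$ has density at most $K$ on $(0,a]$. Then $e^{2Kx}\P(\xi>x)$ is nondecreasing on $[0,a]$. So \eqref{eqhr} holds when $\xi^*$ is the minimum of $a$ and an exponential variable of rate $2K$. The conclusion follows for all $\al\le\al_*(\xi^*)$, and this number is positive.

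\medskip
{\it Proof of Theorem \ref{th3}.}
By Proposition \ref{propchern}, a solution with $T<\infty$ collapses, and this is always the case when $\ka\le 0$. Let $\ka>0$ and $T=\infty$, and recall that $\P(\tau>t)=e^{-\La_t}$. If $R$ exceeds $M$ somewhere, the solution is of slow type by Proposition \ref{propslow}. Otherwise it is of fast type by Proposition \ref{propfast}. These two types exclude each other, because their exponential rates differ.

\medskip
{\it Proof of Theorem \ref{th4}.}
(i) If $\al_*>1$, then $\ka>0$ and $D>0$, so $T=\infty$ by Proposition \ref{propsign}(i). For a solution of fast type we would have $R\le M$ and $\La_t\to\infty$, and \eqref{eqcons} would give $D\le 0$. So the type is slow.

Let $\al_*<1$. If $T<\infty$, then $\La$ jumps at $T$. If $T=\infty$, then $\ka>0$ and $D<0$, so $\La$ has a jump by Proposition \ref{propsign}(ii).

(ii) We return to the original units, and write the smallest solution as $\al L^\al$. For $\al<\al'$ the barrier $\al L^{\al'}$ is a supersolution for the parameter $\al$. Hence $L^\al\le L^{\al'}$. Let $\al_c$ be the supremum of those $\al$ for which $L^\al$ is everywhere finite. By (i), $\al_c\ge\al_*$. For $\al>\al_c$ every solution has $T<\infty$.

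To see that $\al_c<\infty$, note that $L^\al_1\ge-\log\P(Z>0 \text{ on } [0,1])>0$. If $L^\al_1$ is finite, Markov's inequality gives $(\al-1)L^\al_1\le\log\E e^{Z_1}$. This is impossible for large $\al$.

The exponential rate of the fast type,
\[
\la(\al)=\frac{(1+r)^2}{2\al^2}=\frac12\Big(\al^{-1}+\sqrt{\al^{-1}(\al^{-1}+2\be)}\Big)^2,
\]
is strictly decreasing in $\al$. For $\al<\al'<\al_c$, Theorem \ref{th3} gives
\[
\lim_{t\to\infty}L^\al_t/t\le\lim_{t\to\infty}L^{\al'}_t/t\le\la(\al')<\la(\al).
\]
So the smallest solution for $\al$ is not of fast type, and hence it is of slow type.

(iii) The equality $\al_c=\al_*$ follows from Theorem \ref{th1}. At $\al=\al_*$ we have $T=\infty$ and, in normalized units, $D=0$. Suppose $R_t(x_0)>M$ for some $t,x_0$. Since $G_t$ is nonincreasing, $R_t\ge M/e>1$ on $[x_0-1,x_0]$. By log-concavity, $R_t\ge 1$ on $[\La_t,x_0]$. As \eqref{eqcons} is an equality,
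\[
D\ge e^{-r^2x_0}(M/e-1-r^{-2})>0,
\]
a contradiction. So $R\le M$, and the type is fast.

For $\al$ slightly above $\al_*$ the solution collapses, so $R\le M$ by Proposition \ref{propslow}. Hence Proposition \ref{propfast} applies, with constants that are uniform as $\al\downarrow\al_*$. In normalized units it gives $|\La_{T-}-\Ga^+_T|\le C$ and $R_T(x)\le 1/2$ for $x\ge\La_{T-}+C$. Also $0\le R_T\le 1$ by \eqref{eqphysR}. So the equality \eqref{eqcons} at $t=T$ yields
\[
-D\asymp e^{-r^2\La_{T-}}=\P(\tau=T)^{r^2}.
\]
By \eqref{eqDal}, $-D\asymp\al-\al_*$. Since $r^2-r_*^2=O(\al-\al_*)$, we obtain $\P(\tau=T)\asymp(\al-\al_*)^{1/r_*^2}$. In the original time scale this means that
\[
\frac{(1+r)^2}{2\al^2}\,T-\frac{3}{2r}\log\Big(1+\frac{T}{\al^2}\Big)=\frac{1}{r_*^2}\log\frac{1}{\al-\al_*}+O(1),
\]
which gives the asymptotics of $T$.

\begin{thebibliography}{99}

\bibitem{BGTZ} E. Bayraktar, G. Guo, W. Tang and Y. P. Zhang. McKean--Vlasov equations involving hitting times: blow-ups and global solvability. Ann. Appl. Probab. {\bf 34} (2024), 1600--1622.

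\bibitem{BBD} J. Berestycki, \'E. Brunet and B. Derrida. Exact solution and precise asymptotics of a Fisher-KPP type front. arXiv:1705.08416.

\bibitem{BPT} J. Berestycki, S. Penington and O. Tough. Convergence and front position for an FKPP-type free boundary problem. arXiv:2511.23457.

\bibitem{BFH} T. Blore, D. G. M. Flynn and B. Hambly. Particle systems and the supercooled Stefan problem: long time behaviour and fluctuations. arXiv:2611.17200.

\bibitem{Br} M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. Mem. Amer. Math. Soc. {\bf 44} (1983), no. 285.

\bibitem{CRS} C. Cuchiero, S. Rigger and S. Svaluto-Ferro. Propagation of minimality in the supercooled Stefan problem. Ann. Appl. Probab. {\bf 33} (2023), no. 2.

\bibitem{DIRT} F. Delarue, J. Inglis, S. Rubenthaler and E. Tanr\'e. Particle systems with a singular mean-field self-excitation. Application to neuronal networks. Stochastic Process. Appl. {\bf 125} (2015), 2451--2492.

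\bibitem{DNS} F. Delarue, S. Nadtochiy and M. Shkolnikov. Global solutions to the supercooled Stefan problem with blow-ups: regularity and uniqueness. Probab. Math. Phys. {\bf 3} (2022), 171--213.

\bibitem{FP} A. Fasano and M. Primicerio. New results on some classical parabolic free-boundary problems. Quart. Appl. Math. {\bf 38} (1981), 439--460.

\bibitem{HLS} B. Hambly, S. Ledger and A. S{\o}jmark. A McKean--Vlasov equation with positive feedback and blow-ups. Ann. Appl. Probab. {\bf 29} (2019), 2338--2373.

\bibitem{Ka} S. Karlin. Total Positivity, Vol. I. Stanford University Press, 1968.

\bibitem{Ko13} V. N. Kolokoltsov. Nonlinear diffusions and stable-like processes with coefficients depending on the median or VaR. Appl. Math. Optim. {\bf 68} (2013), 85--98.

\bibitem{LS20} S. Ledger and A. S{\o}jmark. Uniqueness for contagious McKean--Vlasov systems in the weak feedback regime. Bull. London Math. Soc. {\bf 52} (2020), 448--463.

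\bibitem{LS24} S. Ledger and A. S{\o}jmark. The supercooled Stefan problem with transport noise: weak solutions and blow-up. arXiv:2409.20421.

\bibitem{NS} S. Nadtochiy and M. Shkolnikov. Particle systems with singular interaction through hitting times: application in systemic risk modeling. Ann. Appl. Probab. {\bf 29} (2019), 89--129.

\bibitem{Pr} A. Pr\'ekopa. On logarithmic concave measures and functions. Acta Sci. Math. (Szeged) {\bf 34} (1973), 335--343.

\bibitem{RY} D. Revuz and M. Yor. Continuous Martingales and Brownian Motion, 3rd ed. Springer, 1999.

\bibitem{SS} M. Shaked and J. G. Shanthikumar. Stochastic Orders. Springer, 2007.

\end{thebibliography}

\end{document}
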